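\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{property}[theorem]{Property}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\dd}{\mathinner{.\,.}}
\newcommand{\Ot}{\tilde{O}}
\newcommand{\hd}{\mathsf{hd}}
\newcommand{\ed}{\mathsf{ed}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\sk}{\mathsf{sk}}
\newcommand{\enc}{\mathsf{enc}}
\newcommand{\PAL}{\mathrm{PAL}}
\newcommand{\SQ}{\mathrm{SQ}}

\title{A Shorter Route to Small-Space Online Language Distance\\
for Palindromes and Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
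\maketitle

\begin{abstract}
In the online language distance problem, a string of length $n$ arrives character by character, and the distance from each prefix to a fixed language must be reported whenever it is at most $k$. Bathie, Kociumaka, and Starikovskaya gave small-space solutions for palindromes and squares, under both the Hamming and the edit distance. We give a shorter proof of all their bounds for these problems.
\begin{enumerate}
\item In the \emph{streaming} model, we obtain randomised algorithms with $\Ot(k)$ space and time per character for the Hamming distance, and $\Ot(k^2)$ for the edit distance. They need neither a streaming pattern matcher nor a locally consistent grammar decomposition as a black box.
\item In the \emph{read-only} model, one deterministic algorithm handles both languages and both distances, with no structure theorem for approximate occurrences. For the Hamming distance, it takes $O(k\log n)$ space and time per character. For the edit distance, it takes $O(k^2\log n)$ space and $O(k^3\log n)$ worst-case time per character, where the earlier bounds were $\Ot(k^4)$ space and $\Ot(k^4)$ amortised time.
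\end{enumerate}
\end{abstract}

\section{Introduction}

The \emph{language distance} problem asks how many changes are needed to turn a given string into a member of a formal language. It goes back to the error-correcting parser of Aho and Peterson~\cite{AP72}. Bathie, Kociumaka, and Starikovskaya~\cite{BKS} studied it online and for small distances. They considered the language $\PAL$ of strings equal to their reverse and the language $\SQ$ of strings of the form $ZZ$.

\begin{problem}[$k$-LHD-$L$ and $k$-LED-$L$, for $L\in\{\PAL,\SQ\}$]\ \\
\textbf{Input:} An integer $k\ge1$ and a string $T$ of length $n$, given from left to right.\\
\textbf{Output:} On receiving $T[i]$, the Hamming distance (LHD) or the edit distance (LED) from $T[1\dd i]$ to $L$, capped at $k+1$.
\end{problem}

\paragraph{Our results.}
We give a new proof of the main result of~\cite{BKS}, in the following form.\footnote{The notation $\Ot(\cdot)$ suppresses polylogarithmic factors in $n$.}

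\begin{theorem}\label{thm:main}
The four problems can be solved within the bounds of Table~\ref{tab}, and all time bounds hold in the worst case. The streaming algorithms fail with probability inverse-polynomial in $n$. The read-only algorithms are deterministic.
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|l|l|}
\hline
Problem & Model & Time per character & Space & Reference\\
\hline\hline
$k$-LHD-PAL & Streaming & $O(k\log^3 n)$ & $O(k\log n)$ bits & Thm~\ref{thm:hpal}\\
$k$-LHD-SQ & Streaming & $\Ot(k)$ & $O(k\log^2 n)$ bits & Thm~\ref{thm:hsq}\\
$k$-LHD-PAL/SQ & Read-only & $O(k\log n)$ & $O(k\log n)$ words & Thm~\ref{thm:ro}\\
\hline
$k$-LED-PAL/SQ & Streaming & $\Ot(k^2)$ & $\Ot(k^2)$ bits & Thm~\ref{thm:ed}\\
$k$-LED-PAL/SQ & Read-only & $O(k^3\log n)$ & $O(k^2\log n)$ words & Thm~\ref{thm:ro}\\
\hline
\end{tabular}
\caption{The first four rows match~\cite{BKS}. In the last row, \cite{BKS} has $\Ot(k^4)$ amortised time and $\Ot(k^4)$ space.}\label{tab}
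\end{table}

The original proof rests on three substantial results: the streaming $k$-mismatch algorithm and delay buffer of Clifford, Kociumaka, and Porat~\cite{CKP}; the structure theorems and offline algorithms of Charalampopoulos, Kociumaka, and Wellnitz~\cite{CKW}; and the grammar decomposition of Bhattacharya and Kouck\'y~\cite{BK}. It also builds two online pattern matchers along the way. We replace all of this with three direct arguments.

\begin{itemize}
\item \emph{Replaying occurrences} (Section~\ref{sec:ham}). For each approximate period, we keep only the mismatches in one sparse interval. This is enough to regenerate sketches of past prefixes at any pace.
\item \emph{Voting at every scale} (Section~\ref{sec:ro}). Take the least scale $q$ at which the text has $O(k)$ aperiodic places. The aperiodic places at scale $q/2$ rule out almost all candidates, and periodicity at scale $q$ makes the rest cheap to verify.
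\item \emph{Cutting at sampled windows} (Section~\ref{sec:ed}). We sample length-$s$ substrings at rate about $1/(ks)$ and cut in the middle of each minimal sampled one. Cuts never move when the text grows, and they commute with reversal.
\end{itemize}

We import only general-purpose tools: a Hamming sketch, constant-space exact matching, the Landau--Vishkin algorithm, and routines for compressed strings. They are stated below as Facts. No statement of~\cite{BKS} is used without proof.

\subsection{Related work}

\noindent\textbf{Palindromes and squares.}
Amir and Porat~\cite{AP14} gave the first streaming algorithm for $k$-LHD-PAL. Bathie, Ellert, and Starikovskaya~\cite{BES} later studied prefixes that split into few palindromes, and El Ghazi and Starikovskaya~\cite{ES} studied approximate periods of a stream. We know of no proof of the bounds of~\cite{BKS} other than the original one. Property~\ref{prop:split} and the short proof of Theorem~\ref{thm:hpal} are from~\cite{BKS}, and we include them for completeness.

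\smallskip\noindent\textbf{Streaming with mismatches.}
Filtering by prefixes of doubling length is due to Porat and Porat~\cite{PP}, and it is applied to squares in~\cite{BKS}. Lemma~\ref{lem:pins} is a variant of the key encoding lemma of~\cite{CKP}, from which we take the chain of greatest common divisors and the constant residue classes. A similar chain appears in~\cite{KNW}. Our choice of a sparse interval replaces the analysis of majorities in~\cite{CKP}.

\smallskip\noindent\textbf{Breaks.}
Letting aperiodic fragments vote, and choosing the scale at which they run out, are ideas from offline pattern matching~\cite{ALP,CH}; see also~\cite{CKW}. We apply them to the growing text itself, at all scales in parallel.

\smallskip\noindent\textbf{Sketches for the edit distance.}
The plan of cutting strings into compressible blocks and comparing fingerprint-tagged blocks under the Hamming distance is due to~\cite{BK}, and it is followed in~\cite{BKS,ES}. Our cutting rule is different, as it involves no parsing. Its analysis uses the substring complexity of~\cite{RRRS}.

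\section{Preliminaries}

Characters are integers in $[1\dd n^{O(1)}]$, a machine word has $\Theta(\log n)$ bits, and $k\le n$. We write $T(i\dd j]=T[i+1]\cdots T[j]$ and $T[\dd j]=T(0\dd j]$, and $U^R$ is the reverse of $U$. A \emph{fragment} is a substring together with its position. An integer $p\ge1$ is a \emph{period} of $U$ if $U[j]=U[j+p]$ whenever both sides are defined.

\subsection{Distances, palindromes, and squares}

Let $\dist$ be either the Hamming distance $\hd$, which is infinite for strings of different lengths, or the edit distance $\ed$. Put $\kappa=0$ in the first case and $\kappa=k$ in the second.

An \emph{alignment} of $X$ and $Y$ is a path from $(0,0)$ to $(|X|,|Y|)$ with steps $(1,1)$, $(1,0)$, and $(0,1)$; for $\hd$, only $(1,1)$ is allowed. A step $(1,1)$ that pairs equal characters is a \emph{match}, and every other step is an \emph{edit}. The cost of an alignment is its number of edits, and $\dist(X,Y)$ is the least cost.

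A fragment of $X$ or $Y$ is \emph{intact} if it is covered by consecutive matches. It then has a \emph{copy} in the other string. If the cost is at most $k$, the starting positions of the fragment and of its copy differ by at most $\kappa$. A fragment that is not intact contains an edited character, or straddles the place of an insertion or a deletion. Thus, in each string, one edit spoils at most $s$ fragments of length~$s$.

\begin{property}\label{prop:split}
Every string $U$ satisfies
\[
\dist(U,\SQ)=\min_{U=VW}\dist(V,W),\qquad
\dist(U,\PAL)=\min_{U=VAW,\ |A|\le1}\dist(V^R,W)=\tfrac12\dist(U,U^R).
\]
\end{property}
\begin{proof}
Editing $W$ into $V$ turns $VW$ into a square. Conversely, an optimal alignment of $U$ and a closest square $ZZ$ splits $U=VW$ so that $\dist(U,\SQ)=\dist(V,Z)+\dist(W,Z)\ge\dist(V,W)$.

Editing $W$ into $V^R$ turns $VAW$ into a palindrome, and $\dist(U,U^R)\le2\,\dist(U,\PAL)$ by the triangle inequality. It remains to find a split with $2\,\dist(V^R,W)=\dist(U,U^R)$. An optimal alignment of $U$ and $U^R$ either visits a point with coordinate sum $|U|$, or crosses this line by pairing a character of $U$ with itself. In both cases, it splits $U=VAW$ and $U^R=W^RAV^R$ with $|A|\le1$, and its cost is $\dist(V,W^R)+\dist(W,V^R)$.
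\end{proof}

The \emph{column} of a pair $(X,Y)$ lists the values $\min\{k+1,\dist(X[\dd x],Y)\}$ for all $x\in[0\dd|X|]$ within distance $\kappa$ of $|Y|$. An \emph{LCP query} on diagonal $x-y$ asks for the length of the longest common prefix of $X(x\dd|X|]$ and $Y(y\dd|Y|]$.

\begin{fact}[\cite{Ukk,LV}]\label{fact:lv}
Given random access to $X$, the column can be updated in $O(\kappa+1)$ time when a character is appended to $Y$. It can be computed from scratch with at most $k+1$ LCP queries on each of $2\kappa+1$ diagonals, and $O(1)$ additional time and space per query. The queries on one diagonal cover disjoint stretches, from left to right. Run with an increasing threshold, the same algorithm finds $d=\ed(X,Y)$ after $O((d+1)^2)$ queries.
\end{fact}

\subsection{Models of computation}

\emph{Time $i$} is the step in which $T[i]$ arrives and the $i$th answer is due. A \emph{streaming} algorithm is charged for everything it remembers. A \emph{read-only} algorithm may also read any character of $T[\dd i]$ in constant time, and the text does not count towards its space.

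\section{Streaming algorithms for the LHD problems}\label{sec:ham}

The only tool in this section is the following sketch, which we use with threshold $2k$.

\begin{fact}[{\cite[Section 2 of the arXiv version]{CKP}}]\label{fact:sk}
Fix a sufficiently large prime $\pi=n^{O(1)}$ and a random $r\in\mathbb F_\pi$. For $S\in\mathbb F_\pi^{\le n}$, let $\sk(S)$ consist of the sums $\sum_iS[i+1]\,i^j$ for $0\le j\le4k$, the sums $\sum_iS[i+1]^2\,i^j$ for $0\le j\le2k$, and $\sum_iS[i+1]\,r^i$. The following operations use $O(k\log n)$ bits and fail with probability $O(n^{-\gamma})$, for any chosen constant $\gamma$.
\begin{enumerate}
\item Any two of $\sk(U)$, $\sk(V)$, $\sk(UV)$ give the third in $O(k\log n)$ time.
\item Given $m$, either of $\sk(U)$, $\sk(U^m)$ gives the other in $O(k\log n)$ time.
\item If $|U|=|V|$, then $\sk(U)$ and $\sk(V)$ tell in $O(k\log^3n)$ time whether $\hd(U,V)\le2k$. If so, they give all mismatches, each with its position and both characters.
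\end{enumerate}
\end{fact}

By the definition, the sketch of one character takes $O(k)$ time to build. Moreover, $\sk(S+S')=\sk(S)+\sk(S')$ if at every position one of $S$ and $S'$ is zero. We write $F_i=\sk(T[\dd i])$ and always keep $F_i$ for the current time $i$.

\subsection{A streaming algorithm for \texorpdfstring{$k$}{k}-LHD-PAL}

\begin{theorem}\label{thm:hpal}
$k$-LHD-PAL has a randomised streaming algorithm with $O(k\log n)$ bits of space and $O(k\log^3n)$ time per character.
\end{theorem}
\begin{proof}
Also maintain $\sk(T[\dd i]^R)$, by prepending each new character. Compare it with $F_i$ and halve the distance, as Property~\ref{prop:split} allows.
\end{proof}

\subsection{A streaming algorithm for \texorpdfstring{$k$}{k}-LHD-SQ}

\begin{theorem}\label{thm:hsq}
$k$-LHD-SQ has a randomised streaming algorithm with $O(k\log^2n)$ bits of space and $\Ot(k)$ time per character. Whenever $\hd(T[\dd i],T(i\dd2i])\le k$, it also reports the mismatches at time $2i$.
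\end{theorem}

Prefixes of odd length are at infinite distance from $\SQ$. By Property~\ref{prop:split} and Fact~\ref{fact:sk}, it therefore suffices to recover $F_i$ at time $2i$ whenever $\hd(T[\dd i],T(i\dd2i])\le k$.

\subsubsection{Encoding approximate periods}

Fix a string $X$ of even length $\ell$. Call $p\in[1\dd\ell/2]$ a \emph{near-period} if the set $M_p=\{u\le\ell-p: X[u]\ne X[u+p]\}$ has at most $2k$ elements. A \emph{class} modulo $d$ is a residue class of positions in $[1\dd\ell]$.

\begin{lemma}\label{lem:pins}
There is a data structure of $O(k)$ words that receives near-periods $p$ one at a time, each with $M_p$ and the characters $X[u],X[u+p]$ for $u\in M_p$. It maintains their greatest common divisor $d$ and $O(k)$ positions, called \emph{pins}, such that:
\begin{enumerate}
\item[(a)] $X$ is constant on every class modulo $d$ that contains no pin;
\item[(b)] $X[j]$ can be computed for every $j$ whose class modulo $d$ contains a pin.
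\end{enumerate}
Updates and queries take $\Ot(k)$ time.
\end{lemma}
\begin{proof}
Ignore near-periods that do not change $d$. Let $p_1,p_2,\dots$ be the others, and let $d_t=\gcd(p_1,\dots,p_t)$, so that $d_t\le\ell/2^t$. Pins are stored with their characters.

In step $1$, pin $u$ and $u+p_1$ for all $u\in M_{p_1}$. In step $t\ge2$, note that $[1\dd\ell/2]$ contains $2^{t-2}$ disjoint intervals of length $d_{t-1}$. One of them, $J_t$, contains at most $2k/2^{t-2}$ elements of $M_{p_t}$, and we find it among the first $2k+1$ intervals. Store the record $(p_t,J_t)$, and pin $u$ and $u+p_t$ for all $u\in J_t\cap M_{p_t}$. In total, there are at most $4k+8k$ pins.

We prove (a) and (b) modulo $d_t$ by induction on $t$. Along a class modulo $p_1$, the character changes only between two pins. Hence $X[j]$ is the character of the closest pin in its class, and a pin-free class is constant.

Let $t\ge2$, and let $C$ be a pin-free class modulo $d_{t-1}$. Exactly one $u\in J_t$ lies in the class $C-p_t$. Since $u+p_t\in C$ is not a pin, $X[u]=X[u+p_t]$. As $X$ is constant on $C$, we get:
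\begin{equation}\label{eq:link}
\text{on a pin-free class $C$ modulo $d_{t-1}$, $X$ equals $X[u]$, where $u\in J_t\cap(C-p_t)$.}
\end{equation}
A class modulo $d_t$ is a cycle $C,\ C-p_t,\ C-2p_t,\dots$ of classes modulo $d_{t-1}$, so \eqref{eq:link} gives (a). For (b), let $j\in C$, and find the least $a\ge0$ such that $C-ap_t$ contains a pin. This amounts to one linear congruence per pin. If $a=0$, recurse on $j$. Otherwise, \eqref{eq:link} gives $X[j]=X[u]$ for $u\in J_t\cap(C-ap_t)$, and we recurse on $u$. There are $O(\log n)$ levels of recursion, each taking $\Ot(k)$ time.

So far, the space is $O(k+\log n)$ words. The rest of the proof only removes the second term. Call step $t$ \emph{quiet} if $2^{t-2}>2k$, so that it adds no pin, and if it merges no two classes that contain pins. Only $O(k)$ steps are not quiet. We show that a run $t,\dots,t'$ of quiet steps needs just the record $(d_{t'},J_t)$. This record satisfies \eqref{eq:link} as soon as the following holds:
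\begin{quote}
in each class $G$ modulo $d_{t'}$, the string $X$ takes a single value $a_G$ on $J_t\cap G$ and on all pin-free classes modulo $d_{t-1}$.
\end{quote}
For $t'=t$, this follows from \eqref{eq:link}, as at most one class of the cycle contains a pin. Now let step $t'+1$ be quiet as well. In each of its cycles, at most one class $G$ modulo $d_{t'}$ contains a pin, and by \eqref{eq:link} the other classes share a value $a$. The class $G$ includes a pin-free class modulo $d_{t-1}$, which has at least $2^{t-2}>2k$ positions $u\le\ell/2$. One of them satisfies $X[u]=X[u+p_{t'+1}]$, so $a_G=a$. Hence $O(k)$ records suffice.
\end{proof}

\subsubsection{Algorithm}

Let $\ell\ge2$ be a power of two. Call $i\ge1$ an \emph{$\ell$-occurrence} if $\hd(T(i\dd i+\ell],T[\dd\ell])\le k$.

\begin{lemma}\label{lem:replay}
Let $I=(b\dd b+\ell/2]$. Suppose that each $\ell$-occurrence $i\in I$ is announced at time $i+\ell$, together with $F_i$. In $O(k)$ words and $\Ot(k)$ time per character, we can prepare by time $b+2\ell$ a buffer that supports \emph{replays}. A replay visits the positions $i\in I$ in order, at any pace, spending $\Ot(k)$ time on each. It outputs $F_i$ for some of them, including all $\ell$-occurrences.
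\end{lemma}
\begin{proof}
Let $i_0$ be the first $\ell$-occurrence in $I$, and let $X=T(i_0\dd i_0+\ell]$. Store $F_{i_0}$ and $\sk(X)$. If there is no other occurrence, we are done.

For a later occurrence $i$, we have $\hd(X,T(i\dd i+\ell])\le2k$, and we recover these mismatches from $\sk(X)$, $F_i$, and $F_{i+\ell}$. Thus $p=i-i_0$ is a near-period of $X$, and we pass it to Lemma~\ref{lem:pins}. For the first such $p=p_1$, we also store $\sk(X[\dd p_1])$, obtained from $F_{i_0}$ and $F_{i_0+p_1}$.

All occurrences have arrived by time $b+3\ell/2$. Obtain $X'$ from $X$ by zeroing the pin-free classes modulo $d$, and obtain $Q$ from $X[\dd d]$ by zeroing the other classes. Lemma~\ref{lem:pins} gives any character of $X'$ in $\Ot(k)$ time. It also shows that
\begin{equation}\label{eq:sum}
\sk(X[\dd m])=\sk(X'[\dd m])+\sk(Q^{m/d})\qquad\text{whenever } d\mid m.
\end{equation}
During the next $\ell/2$ steps, compute $\sk(X'[\dd p_1])$, one character per step. Then \eqref{eq:sum} with $m=p_1$ gives $\sk(Q^{p_1/d})$, and hence $\sk(Q)$.

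A replay maintains $\sk(X'[\dd i-i_0])$ for $i\ge i_0$. Whenever $d$ divides $i-i_0$, which is the case for every occurrence, it obtains $F_i$ from \eqref{eq:sum} and $F_{i_0}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hsq}]
Level $\ell$ stores $F_\ell$ and announces each $\ell$-occurrence $i$, with $F_i$, at time $i+\ell$. Level $2$ does so by keeping the last three sketches. Each level splits the positions into intervals of length $\ell/2$ and keeps one buffer per interval. The buffers serve two purposes.

First, each buffer is replayed so as to visit $i$ at time $i+2\ell$. From $F_i$, $F_{i+2\ell}$, and $F_{2\ell}$, we decide whether $i$ is a $2\ell$-occurrence. Every $2\ell$-occurrence is an $\ell$-occurrence, so this implements level $2\ell$.

Second, the four buffers covering $(2\ell\dd4\ell]$ are replayed once more, so as to visit $i$ at time $2i>i+2\ell$. If $\hd(T[\dd i],T(i\dd2i])\le k$, then $i$ is an $\ell$-occurrence, so $F_i$ is recovered when it is needed. These ranges cover all $i>4$, and the first eight answers are computed directly.

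A buffer is discarded after its last replay. Each of the $O(\log n)$ levels therefore holds $O(1)$ buffers, which gives $O(k\log n)$ words and $\Ot(k)$ time per character. A union bound over all sketch operations bounds the error probability.
\end{proof}

\section{A deterministic read-only algorithm for the LHD and LED problems}\label{sec:ro}

\begin{theorem}\label{thm:ro}
Each of the four problems has a deterministic read-only algorithm with $O((\kappa+1)\,k\log n)$ words of space and $O((\kappa+1)^2\,k\log n)$ worst-case time per character.
\end{theorem}

\subsection{Breaks}

We need two classical results on exact periods and exact matching.

\begin{fact}[from \cite{FW}]\label{fact:fw}
If the shortest period of a string is $p\le q$, then each of its substrings of length $2q$ has shortest period $p$. In particular, if two strings have periods at most $q$ and agree on their first $2q$ characters, then one is a prefix of the other.
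\end{fact}

\begin{fact}[\cite{GS}]\label{fact:gs}
The exact occurrences of one read-only string in another can be listed deterministically in linear time and $O(1)$ words of space.
\end{fact}

\begin{definition}
A \emph{$q$-break} is a fragment $T(x\dd x+3q]$, with $q\mid x$, that has no period at most $q$.
\end{definition}

To test a fragment, find the least offset in $[1\dd q]$ at which its first $2q$ characters occur again, and check whether this offset is a period. By Fact~\ref{fact:fw}, the test finds the shortest period if that is at most $q$. It takes $O(q)$ time, which we spread over the $q$ steps after the fragment ends.

Put $K=80k$ and $q_0=\kappa+1$. The \emph{scales} are $q_0,2q_0,4q_0,\dots$, up to the first one above $n$. For each scale $q$, we record the first $K+1$ $q$-breaks. This takes $O(k)$ words and $O(1)$ time per character.

\begin{lemma}\label{lem:verify}
Suppose that $q\mid t$ and that $T[\dd t]$ contains at most $K$ $q$-breaks. Let $X$ and $Y$ be fragments of $T[\dd t]$ or their reverses. Given the list of breaks, the column of $(X,Y)$ can be computed in $O((\kappa+1)kq)$ time and $O((\kappa+1)k)$ space.
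\end{lemma}
\begin{proof}
Split $T[\dd t]$ into blocks of length $q$. The last two blocks, and each block at which a break starts, form pieces of their own. The other blocks are merged into maximal runs. This gives at most $2K+3$ pieces, and each has a period at most $q$. Indeed, within a run, the length-$3q$ fragments starting at consecutive blocks overlap by $2q$ characters, so by Fact~\ref{fact:fw} they have the same shortest period.

Now apply Fact~\ref{fact:lv}. The piece boundaries in $X$ and $Y$ cut each diagonal into $O(k)$ stretches. Within a stretch, an LCP query that sees $2q$ matches may jump to the end of the stretch, by Fact~\ref{fact:fw}. Hence all queries on one diagonal take $O(kq)$ time together.
\end{proof}

\subsection{Algorithm}

For squares, let $X_c=T[\dd c]$ and $e=0$. For palindromes, let $X_c=T[\dd c]^R$, and run the algorithm for both $e=0$ and $e=1$. By Property~\ref{prop:split}, the answer at time $i$ is the capped minimum of
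\[
\dist(X_c,\,T(c+e\dd i])\qquad\text{over the \emph{centres} $c$ with }|i-2c-e|\le\kappa.
\]
To \emph{follow} a centre $c$ is to maintain the column of $(X_c,T(c+e\dd i])$ as $i$ grows. At time $i$, we output the least of the above distances among the centres being followed, capped at $k+1$. This value is never too small. The centres $c\le6q_0$ are followed from time $c+e$ until time $2c+e+\kappa$.

The remaining centres are handled in batches. For each scale $q$ and each multiple $b\ge6q$ of $q$, there is a \emph{batch} $(b\dd b+q]$. Since $\kappa<q$, its centres matter only at times in $(2b-q\dd2b+3q]$. Put $t=2b-4q$ and note that $t\ge c+e$ for each centre $c$ of the batch. By time $t+q$, the lists of breaks at scales $q$ and below are up to date for $T[\dd t]$. If $T[\dd t]$ contains more than $K$ $q$-breaks, the batch is dropped. Otherwise, it is processed as follows.

\paragraph{Voting.}
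If $q=q_0$, all $\kappa+1$ centres of the batch are \emph{candidates}. If $q>q_0$, let $h=q/2$. A recorded $h$-break $Z=T(x\dd x+3h]$ inside $T[\dd t]$ \emph{votes} for $c$ if $T[\dd t]$ contains a fragment $T(y\dd y+3h]$ that is
\begin{itemize}
\item for squares: equal to $Z$, with $y$ within $\kappa$ of $x+c$ or of $x-c$;
\item for palindromes: equal to $Z^R$, with $y$ within $\kappa$ of $2c+e-x-3h$.
\end{itemize}
The candidates are the centres with at least $K/2$ votes.

\begin{claim}\label{claim:few}
A batch has $O(\kappa+1)$ candidates, and they can be found in $O(kq)$ time and $O(k)$ space.
\end{claim}
\begin{proof}
Fix $Z$. As $c$ ranges over the batch, $y$ ranges over at most two intervals of length $O(q)$. Any two occurrences of $Z$, or of $Z^R$, are more than $h$ apart. So there are $O(1)$ relevant occurrences, and Fact~\ref{fact:gs} finds them in $O(q)$ time. Each of them serves $O(\kappa+1)$ centres. Hence $O(K(\kappa+1))$ votes are cast in all. The votes for one centre are counted in $O(K)$ time.
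\end{proof}

\paragraph{Following the candidates.}
For each candidate $c$, compute the column of $(X_c,T(c+e\dd t])$ by Lemma~\ref{lem:verify}. This work and the voting are spread over the times $(t+q\dd t+2q]$. During the next $q$ steps, extend each column by three characters per step, so that it catches up with the input at time $t+3q=2b-q$. Then follow the candidates until time $2b+3q$.

\begin{claim}\label{claim:correct}
If $\dist(X_c,T(c+e\dd i])\le k$, then $c$ is being followed at time $i$.
\end{claim}
\begin{proof}
We may assume that $c>6q_0$. Let $q$ be the least scale for which $T[\dd i]$ contains at most $K$ $q$-breaks, and let $b$ be the multiple of $q$ with $c\in(b\dd b+q]$. If $q=q_0$, then $b\ge6q$. If $q>q_0$, then $T[\dd i]$ contains $K+1$ $h$-breaks, so $2c+q\ge i>Kh\ge40q$, and again $b\ge6q$. Thus the batch exists. It is not dropped, because $t<i$. This settles the case $q=q_0$.

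For $q>q_0$, fix an alignment of $X_c$ and $T(c+e\dd i]$ of cost at most $k$, and consider the $K+1$ recorded $h$-breaks. They start at distinct multiples of $h$, and $i-t\le7q=14h$. Among them:
\begin{itemize}
\item at most $14$ end after position $t$;
\item at most $3$ lie neither in $T[\dd c]$ nor in $T(c+e\dd i]$;
\item at most $6k$ are not intact, since one edit spoils at most three breaks on each side;
\item at most $14$ have a copy that ends after position $t$, since the copies in $T(c+e\dd i]$ end at least $h$ apart.
\end{itemize}
Every other break votes for $c$, through its copy. So $c$ gets at least $K-6k-30\ge K/2$ votes.
\end{proof}

\paragraph{Summary.}
Claim~\ref{claim:correct} shows that the output is correct. By Claim~\ref{claim:few} and Lemma~\ref{lem:verify}, a batch needs $O((\kappa+1)^2kq)$ time, spread over $q$ steps, and then $O((\kappa+1)^2)$ time per step. It uses $O((\kappa+1)k)$ words. At any time, each of the $O(\log n)$ scales has $O(1)$ active batches. This proves Theorem~\ref{thm:ro}.

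\section{Streaming algorithms for the LED problems}\label{sec:ed}

\begin{theorem}\label{thm:ed}
$k$-LED-PAL and $k$-LED-SQ have randomised streaming algorithms with $\Ot(k^2)$ bits of space and $\Ot(k^2)$ time per character.
\end{theorem}

We use Karp--Rabin fingerprints $\varphi$ of $O(\log n)$ bits~\cite{KR}. With high probability, they distinguish all substrings of $T$ and $T^R$, and we condition on this event. A \emph{grammar} means a straight-line program, that is, an acyclic context-free grammar with one rule per nonterminal.

\begin{fact}\label{fact:lz}
The following hold for strings of length at most $n$.
\begin{enumerate}
\item If a string has at most $\delta s$ distinct substrings of length $s$ for every $s$, then its LZ77 parse has $O(\delta\log n)$ phrases~\cite{RRRS}.
\item An LZ77 parse with $z$ phrases can be turned into a grammar in $\Ot(z)$ time~\cite{Ryt}.
\item Given grammars of size $g$, in $\Ot(g)$ time one can form a concatenation, a reverse, or a substring, and compute a fingerprint. In the same time, one can prepare for access and LCP queries that take $\Ot(1)$ time~\cite{I}, or find the leftmost occurrence of one string in another~\cite{Jez}.
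\end{enumerate}
\end{fact}

By binary search for the length of each phrase, a grammar of size $\Ot(k)$ yields in $\Ot(k^2)$ time the LZ77 parse in which every phrase points to its leftmost occurrence; see also~\cite{GGJN}. This parse depends only on the string.

\subsection{Cutting at sampled windows}

A \emph{window} is a fragment whose length is one of $2,4,8,\dots$. The \emph{key} of a window $W$ is $\min\{\varphi(W),\varphi(W^R)\}$. Let $D$ be the least power of two with $D\ge8k\log n$, and let $\lambda=\Theta(\log n)$ be a sufficiently large power of two. For each window length $s$, draw $\lambda$ independent functions from a pairwise independent family mapping keys to $[0\dd\lambda Ds)$. A window of length $s$ is \emph{marked} if one of these functions maps its key to $0$. This happens with probability at most $1/(Ds)$. A fragment is \emph{clean} if it contains no marked window.

\begin{definition}
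A marked window is \emph{minimal} if it contains no other marked window. The \emph{blocks} of a string are obtained by cutting it at the midpoint of every minimal marked window.
\end{definition}

A string and its reverse have the same key. So, if $U$ has blocks $B_0,\dots,B_m$, then $U^R$ has blocks $B_m^R,\dots,B_0^R$.

\begin{lemma}\label{lem:small}
With high probability, every clean fragment of $T$ or $T^R$ has an LZ77 parse with $\Ot(k)$ phrases.
\end{lemma}
\begin{proof}
Suppose that a fragment has at least $4\lambda Ds$ distinct substrings of a window length $s$. They have at least $2\lambda Ds$ distinct keys. The number of these keys that one function maps to $0$ has mean $\nu\ge2$ and variance at most $\nu$. By Chebyshev's inequality, it is zero with probability at most $1/2$. Hence the fragment is clean with probability at most $2^{-\lambda}$, and we take a union bound over all fragments and lengths.

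Any length $s'$ has a window length $s\in[s'\dd2s']$. A substring of length $s'$ either extends to one of length $s$ or starts in the last $s$ positions. So a clean fragment has $O(\lambda Ds')$ distinct substrings of length $s'$, and Fact~\ref{fact:lz} applies.
\end{proof}

\begin{lemma}\label{lem:stream}
With high probability, the blocks of $T[\dd i]$ are clean and can be maintained in $\Ot(k^2)$ time per character and space. A new character extends the last block and may cut it in two, and it changes no other block. The algorithm holds the parse of the last block, and outputs the parse of every other block when that block is cut off.
\end{lemma}
\begin{proof}
Store the parse of the longest clean suffix $C$ of the text, and the position of the last cut. We maintain the invariant that $C$ contains the last block.

When a character $a$ arrives, a new minimal marked window must be a suffix of $Ca$. Test the $O(\log n)$ windows that are suffixes of $Ca$. If none is marked, replace $C$ with $Ca$. Otherwise, the shortest marked one, $W$, is the only new minimal window, and the new $C$ is $W$ without its first character.

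Minimal windows are not nested, so the midpoint of $W$ lies after all earlier cuts. The block that is cut off lies in the old $C$, and the new last block lies in the new $C$. By Lemma~\ref{lem:small}, all parses involved have size $\Ot(k)$, and we recompute them using Fact~\ref{fact:lz}.
\end{proof}

\begin{lemma}\label{lem:align}
Fix an optimal alignment of $U$ and $V$, and suppose that all marked windows of both strings are intact. Then $U$ and $V$ have equally many blocks, $U_0,\dots,U_m$ and $V_0,\dots,V_m$, and $\ed(U,V)=\sum_j\ed(U_j,V_j)$.
\end{lemma}
\begin{proof}
Taking copies is a bijection between the marked windows of $U$ and those of $V$, and it preserves inclusion. So the minimal windows correspond, and each pair of corresponding midpoints is a point of the alignment. Split the alignment at these points.
\end{proof}

A fixed set of windows with at most $4ks$ windows of each length $s$ contains a marked one with probability at most
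\begin{equation}\label{eq:half}
\sum_s\frac{4ks}{Ds}\le\frac{4k\log n}{D}\le\frac12.
\end{equation}
Both algorithms below output a value that is never too small. At any fixed time, the value is exact unless such a set contains a marked window. We run $O(\log n)$ independent copies and take the minimum, which makes all answers correct with high probability.

\paragraph{Comparing sequences of blocks.}
Pad the parse of a block $B$ to a fixed number $\mu=\Ot(k)$ of words $w_1,\dots,w_\mu$, and put $\enc_a(B)=(\varphi(B),w_a)$. Equal blocks agree in all $\mu$ coordinates, and distinct blocks differ in all of them. We can therefore run an algorithm of Section~\ref{sec:ham} on sequences of blocks, by running one instance per coordinate. This costs $\Ot(k^2)$ time per block and space. All instances report the same mismatching positions, and together they reveal both blocks at each of them.

Given $O(k)$ pairs of blocks, Facts~\ref{fact:lv} and~\ref{fact:lz} give the sum of their edit distances, capped at $O(k)$, in $\Ot(k^2)$ time. Indeed, a pair at distance $d$ needs $O((d+1)^2)$ queries, and we stop as soon as the sum exceeds the cap.

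\subsection{A streaming algorithm for \texorpdfstring{$k$}{k}-LED-PAL}

Let $U=T[\dd i]$ have blocks $B_0,\dots,B_m$. Maintain sketches of the sequences $B_0,\dots,B_{m-1}$ and $B_{m-1}^R,\dots,B_0^R$. At time $i$, temporarily append $B_m$ to the first and prepend $B_m^R$ to the second. If they differ in more than $2k$ positions, output $k+1$. Otherwise, recover the mismatching blocks, compute
\[
S=\sum_{j=0}^m\ed(B_j,B_{m-j}^R),
\]
and output $\min\{k+1,\lceil S/2\rceil\}$.

We always have $S\ge\ed(U,U^R)=2\,\ed(U,\PAL)$. If $\ed(U,\PAL)\le k$, then an optimal alignment of $U$ and $U^R$ spoils at most $4ks$ windows of length $s$. By \eqref{eq:half} and Lemma~\ref{lem:align}, $S=\ed(U,U^R)\le2k$ with probability at least $1/2$, and then the output is exact.

\subsection{A streaming algorithm for \texorpdfstring{$k$}{k}-LED-SQ}

\paragraph{Before the first cut.}
While $T[\dd i]$ is clean, we hold all of it in compressed form and compute the answer exactly. We follow each centre $c$, as in Section~\ref{sec:ro}, from time $\max\{c,2c-k\}$ until time $2c+k$. In each step, $O(1)$ columns are started and $O(k)$ columns are updated. By Facts~\ref{fact:lv} and~\ref{fact:lz}, this takes $\Ot(k^2)$ time.

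\paragraph{After the first cut.}
Store the first block $B_0$. Feed the blocks $B_1,B_2,\dots$, as they are cut off, to the algorithm of Theorem~\ref{thm:hsq} with threshold $k+1$. If the number of cuts in $T[\dd i]$ is odd, output $k+1$.

Otherwise, the blocks are $B_0,\dots,B_{2m}$ with $m\ge1$. Feed a new symbol $\#$ to a temporary copy of that algorithm, which then compares
\[
B_1,\dots,B_{m-1},B_m\qquad\text{with}\qquad B_{m+1},\dots,B_{2m-1},\#.
\]
If there are more than $k+1$ mismatches, output $k+1$. Otherwise, we learn $B_m$ and all the other mismatching blocks, and we output $\min\{k+1,S\}$, where
\[
S=\ed(B_m,\,B_{2m}B_0)+\sum_{j=1}^{m-1}\ed(B_j,B_{m+j}).
\]

\begin{claim}
We always have $S\ge\ed(T[\dd i],\SQ)$. If $\ed(T[\dd i],\SQ)\le k$, then the output is exact with probability at least $1/2$.
\end{claim}
\begin{proof}
Split $B_m=B'B''$ so that $\ed(B_m,B_{2m}B_0)=\ed(B',B_{2m})+\ed(B'',B_0)$. Then $T[\dd i]$ is the concatenation of $B_0\cdots B_{m-1}B'$ and $B''B_{m+1}\cdots B_{2m}$, and these two strings are at distance at most $S$. Property~\ref{prop:split} gives the first statement.

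For the second, write $T[\dd i]=UV$ with $\ed(U,V)=\ed(T[\dd i],\SQ)\le k$, and fix an optimal alignment. At most $2ks+s$ windows of length $s$ are spoiled by an edit or straddle the boundary between $U$ and $V$. By \eqref{eq:half}, none of them is marked with probability at least $1/2$. In that event, Lemma~\ref{lem:align} applies, and the cuts of $T[\dd i]$ are exactly those of $U$ and $V$.

If $m=0$ in that lemma, then $T[\dd i]$ is clean and the output is exact. Otherwise, the blocks of $T[\dd i]$ are
\[
U_0,\ \dots,\ U_{m-1},\ \ U_mV_0,\ \ V_1,\ \dots,\ V_m.
\]
Since $\ed(U_mV_0,V_mU_0)\le\ed(U_m,V_m)+\ed(U_0,V_0)$, we get $S\le\sum_j\ed(U_j,V_j)=\ed(U,V)\le k$. In particular, there are at most $k+1$ mismatches, and the output is exact.
\end{proof}

\paragraph{Summary.}
For each character, either algorithm performs one update of Lemma~\ref{lem:stream}, feeds $O(1)$ symbols to each of $\mu$ instances, and evaluates one sum or updates $O(k)$ columns. Each of these takes $\Ot(k^2)$ time and space, also after the $O(\log n)$ repetitions. This proves Theorem~\ref{thm:ed} and completes the proof of Theorem~\ref{thm:main}.

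\begin{thebibliography}{99}\small

\bibitem{AP72} A.~V. Aho and T.~G. Peterson. A minimum distance error-correcting parser for context-free languages. \emph{SIAM J. Comput.} 1(4), 1972.

\bibitem{ALP} A.~Amir, M.~Lewenstein, and E.~Porat. Faster algorithms for string matching with $k$ mismatches. \emph{J. Algorithms} 50(2), 2004.

\bibitem{AP14} A.~Amir and B.~Porat. Approximate on-line palindrome recognition, and applications. \emph{CPM}, 2014.

\bibitem{BES} G.~Bathie, J.~Ellert, and T.~Starikovskaya. Small space encoding and recognition of $k$-palindromic prefixes. arXiv:2410.03309.

\bibitem{BKS} G.~Bathie, T.~Kociumaka, and T.~Starikovskaya. Small-space algorithms for the online language distance problem for palindromes and squares. \emph{ISAAC}, 2023. arXiv:2309.14788.

\bibitem{BK} S.~Bhattacharya and M.~Kouck\'y. Locally consistent decomposition of strings with applications to edit distance sketching. \emph{STOC}, 2023. arXiv:2302.04475.

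\bibitem{CKW} P.~Charalampopoulos, T.~Kociumaka, and P.~Wellnitz. Faster approximate pattern matching: A unified approach. \emph{FOCS}, 2020.

\bibitem{CKP} R.~Clifford, T.~Kociumaka, and E.~Porat. The streaming $k$-mismatch problem. \emph{SODA}, 2019. arXiv:1708.05223.

\bibitem{CH} R.~Cole and R.~Hariharan. Approximate string matching: A simpler faster algorithm. \emph{SIAM J. Comput.} 31(6), 2002.

\bibitem{ES} T.~El~Ghazi and T.~Starikovskaya. Streaming periodicity with mismatches, wildcards, and edits. arXiv:2509.14898.

\bibitem{FW} N.~J. Fine and H.~S. Wilf. Uniqueness theorems for periodic functions. \emph{Proc. Amer. Math. Soc.} 16(1), 1965.

\bibitem{GGJN} T.~Gagie, A.~Goga, A.~Je\.z, and G.~Navarro. Space-efficient conversions from SLPs. \emph{LATIN}, 2024.

\bibitem{GS} Z.~Galil and J.~Seiferas. Time-space-optimal string matching. \emph{J. Comput. Syst. Sci.} 26(3), 1983.

\bibitem{I} T.~I. Longest common extensions with recompression. \emph{CPM}, 2017.

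\bibitem{Jez} A.~Je\.z. Faster fully compressed pattern matching by recompression. \emph{ACM Trans. Algorithms} 11(3), 2015.

\bibitem{KR} R.~M. Karp and M.~O. Rabin. Efficient randomized pattern-matching algorithms. \emph{IBM J. Res. Dev.} 31(2), 1987.

\bibitem{KNW} T.~Kociumaka, J.~Nogler, and P.~Wellnitz. On the communication complexity of approximate pattern matching. \emph{STOC}, 2024.

\bibitem{LV} G.~M. Landau and U.~Vishkin. Fast string matching with $k$ differences. \emph{J. Comput. Syst. Sci.} 37(1), 1988.

\bibitem{PP} B.~Porat and E.~Porat. Exact and approximate pattern matching in the streaming model. \emph{FOCS}, 2009.

\bibitem{RRRS} S.~Raskhodnikova, D.~Ron, R.~Rubinfeld, and A.~Smith. Sublinear algorithms for approximating string compressibility. \emph{Algorithmica} 65(3), 2013.

\bibitem{Ryt} W.~Rytter. Application of Lempel--Ziv factorization to the approximation of grammar-based compression. \emph{Theor. Comput. Sci.} 302, 2003.

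\bibitem{Ukk} E.~Ukkonen. Algorithms for approximate string matching. \emph{Inf. Control} 64, 1985.

\end{thebibliography}
\end{document}
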